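# On the Complexity of Deleting Edges to Exclude a Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph property $\Pi$, the problem $\Pi$ Edge Deletion ($\Pi$-ED) asks whether a given graph can be brought into $\Pi$ by deleting a limited number of edges. In 1981, Yannakakis asked for classes of properties on which the complexity of this problem can be determined uniformly. We consider minor-closed properties and give three groups of results. First, we classify excluded minors with very small components. Second, we prove that $\Pi$-ED is NP-hard, and has no polynomial-time approximation scheme unless P = NP, whenever $\Pi$ is a proper minor-closed property containing arbitrarily many disjoint copies of some connected triangle-free graph with two cycles. Third, we derive complete dichotomies for a single excluded minor and for families of biconnected excluded minors. In particular, for a graph $H$ with at least one edge, deleting edges to exclude $H$ as a minor takes polynomial time if $H$ is a triangle, a four-cycle, a paw, or a star forest of maximum degree at most three. For every other $H$ it is NP-complete.

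## 1 Introduction

*Edge deletion* removes an edge from a graph and keeps all vertices. Many classical problems ask for the fewest edge deletions that establish a property, among them maximum matching, maximum spanning forest, and maximum planar subgraph. For a graph property $\Pi$, we write $\Pi$-ED for the general problem. Its counterpart for vertex deletion is NP-hard for every nontrivial hereditary property [17]. Yannakakis [25] asked for classes of properties on which edge deletion can likewise be treated uniformly. Alon, Shapira, and Sudakov [2] proved hardness for all nontrivial monotone properties that contain every bipartite graph. Gishboliner, Levanzov, and Shapira [12] posed the classification of all monotone properties and settled the case of one forbidden forest. Gishboliner and Honest [11] recently completed the case of one forbidden *subgraph*.

The three examples above are closed under taking *minors*, and for such properties less is known. Hardness has been shown for triconnected excluded minors [4, 24] (see also [3]), for biconnected excluded minors of minimum degree at least three and for the diamond [8], and for several individual classes [14, 25]. Hardness of approximation is known, for example, for planarity [7]. To our knowledge, no classification was available even for one biconnected excluded minor. In this work, we determine for every graph $H$ the complexity of deleting edges to exclude $H$ as a minor.

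We begin with excluded minors whose components are all minors of a four-cycle with a pendant edge (Section 2). All tractable cases occur here. They are fragile: adding an isolated vertex to an excluded triangle already makes the problem NP-complete.

Second, we give a hardness criterion for arbitrary minor-closed properties (Section 3). Call a connected graph *repeatable* if $\Pi$ contains arbitrarily many disjoint copies of it. If $\Pi$ is proper and some triangle-free graph with at least two cycles is repeatable, then $\Pi$-ED is NP-hard to approximate within some constant factor (Theorem 3.11). This covers, for instance, every proper minor-closed property that contains all cacti, all graphs of pathwidth two, or all graphs of treedepth three.

Third, we combine these results into dichotomies for one excluded minor (Theorem 4.1) and for any family of biconnected excluded minors (Theorem 4.2).

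Our reduction builds on the framework of Firbas and Sorge [10] for vertex splitting. They place gadgets on a skeleton without short cycles and show that, for an extremal choice of gadget, no forbidden biconnected subgraph reaches across gadgets. The problem then collapses to a covering problem on the skeleton. Their skeletons are long subdivisions, and their argument for biconnected graphs needs bounded diameter. An excluded minor, however, can be spread over arbitrarily many gadgets, and subdividing does not prevent this. We therefore confine the cycles of the *solution*. By a separator theorem, this is possible at the loss of a small fraction of the edges. To absorb the loss, we obtain large girth from expanding lifts, which preserve an approximation gap. The last step draws on known uses of expanders for enforcing consistency [21] and for removing short cycles from constraint problems [9, 16].

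### 1.1 Preliminaries

**Graph Notation.** Graphs are finite and simple. A graph $G$ has $v(G)$ vertices and $e(G)$ edges. We write $G+H$ for a disjoint union and $tG$ for $t$ disjoint copies of $G$. The path $P_n$ has $n$ vertices. The *paw* and the *banner* are $K_3$ and $C_4$, respectively, with one pendant edge. The *diamond* is $K_4$ minus an edge. A *theta graph* consists of three internally disjoint paths with the same two ends. Biconnected graphs have at least three vertices. A *star forest* may have isolated vertices.

**Cacti.** A *4-cactus* is a connected graph with at least one edge in which every block is a $C_4$. If it has $t$ cycles, it has $3t+1$ vertices. An *end cycle* is a cycle containing exactly one cut vertex. The *windmill* $W_t$ consists of $t$ four-cycles with one common vertex. A *chain* is a 4-cactus whose block–cut tree is a path. It has *type* $d\in\{1,2\}$ if, in each cycle with two cut vertices, these have distance $d$.

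**Minor-Closed Properties.** A *model* of $H$ is a subgraph that can be contracted to $H$. We write $\operatorname{Excl}(\mathcal F)$ for the graphs with no minor in the family $\mathcal F$, and $\operatorname{Excl}(H)$ if $\mathcal F=\{H\}$. A property is *proper* if some graph does not have it. A connected graph $K$ is *repeatable in* $\Pi$ if $tK\in\Pi$ for all $t$. For minor-closed $\Pi$, connected minors of repeatable graphs are repeatable.

> **$\Pi$ Edge Deletion ($\Pi$-ED)**
>
> **Input:** A graph $G$ and an integer $k\le e(G)$.
>
> **Question:** Can we obtain a graph in $\Pi$ by deleting at most $k$ edges of $G$?

For minor-closed $\Pi$ this problem is in NP [23]. We call it *gap-hard* if, for some $\gamma>0$, it is NP-hard to distinguish instances where $k$ deletions suffice from those needing more than $k+\gamma e(G)$, even on triangle-free graphs of bounded degree. Unless P = NP, a gap-hard problem has no polynomial-time approximation scheme, whether we count the deleted edges or the remaining ones.

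## 2 Small Excluded Minors

Call $H$ *small* if each of its components is a minor of the banner. Such a component either has five vertices, or is $K_3$, $C_4$, the paw, or a tree on at most four vertices. We start with the tractable cases, which follow from known algorithms.

**Lemma 2.1.** *Let $H$ be $K_3$, $C_4$, the paw, or a star forest of maximum degree at most three with at least one edge. Then $\operatorname{Excl}(H)$-ED is polynomial-time solvable.*

*Proof.* In the first three cases we may assume that the input $G$ is connected. Let $n=v(G)$. For $K_3$, a spanning tree is optimal.

A graph has no $C_4$ minor if and only if its blocks have at most three vertices. An optimal spanning subgraph is connected, so it has $n-1+t$ edges, where $t$ is its number of triangles. The largest possible $t$ can be computed by graphic matroid parity [7, 19].

A connected graph has no paw minor if and only if it is a tree or a cycle. So the optimum keeps $n$ edges if $G$ has a 2-factor and $n-1$ edges otherwise. This can be decided by matching [19].

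Each star with at most three leaves is a subgraph of all its models. Thus the remaining graphs $H$ occur as minors exactly when they occur as subgraphs. Edge deletion for a forbidden star-forest subgraph is polynomial-time solvable [12]. ∎

For hardness we need parts of a graph that survive a given number of deletions. For a connected graph $T$ with $v(T)\ge2$, let $T^N$ consist of $N$ copies of $T$ glued at one vertex, the *root*. Deleting fewer than $N$ edges leaves a copy of $T$ intact. Every model of $T$ in $T^N$ contains the root, because the components left after removing the root are too small.

A component of a graph is *largest* if it has the most vertices and, subject to this, the most edges. A largest component is a minor only of components isomorphic to it.

**Lemma 2.2.** *If $T$ is a largest component of $H$ and $v(T)\ge2$, then $\operatorname{Excl}(T)$-ED reduces to $\operatorname{Excl}(H)$-ED.*

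*Proof.* Write $H=jT+F$, where no component of $F$ is isomorphic to $T$. Map $(G,k)$ to $(G+(j-1)T^{k+1}+(k+1)F,\,k)$. If $k$ deletions remove all models of $T$ from $G$, then at most $j-1$ disjoint models of $T$ remain. Conversely, the added part contains $(j-1)T+F$ after any $k$ deletions. So a solution leaves no model of $T$ in $G$. ∎

The next proof uses clique factors as extremal graphs, as was done for forbidden trees in [12].

**Lemma 2.3.** *Let $H$ be small and let $T$ be a largest component. If $v(T)=5$ or $T=P_4$, then $\operatorname{Excl}(H)$-ED is NP-hard.*

*Proof.* By Lemma 2.2 we may assume $H=T$. For $r\in\{3,4\}$ it is NP-hard to decide whether an $n$-vertex graph $G$ has a $K_r$-factor [13].

A connected graph without a $P_4$ is a star or a triangle. Hence $G$ has a spanning subgraph in $\operatorname{Excl}(P_4)$ with at least $n$ edges if and only if it has a $K_3$-factor.

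Let $v(T)=5$ and let $K\in\operatorname{Excl}(T)$ be connected. Then $K$ has no banner minor. If all its cycles are triangles, then $e(K)\le\frac32(v(K)-1)$. Otherwise, every cycle of length at least four is spanning. A chord in a cycle of length at least five creates a shorter cycle of length at least four, so $K$ is a cycle or has four vertices. In all cases $e(K)\le\frac32v(K)$, with equality only for $K_4$. As $K_4$ has no $T$ minor, $G$ has a spanning subgraph in $\operatorname{Excl}(T)$ with at least $\frac32n$ edges if and only if it has a $K_4$-factor. ∎

It remains to consider a short cycle accompanied by further components. Here a Hamiltonian cycle can be a solution because it leaves no room for the rest of $H$.

**Lemma 2.4.** *Let $H$ be small and disconnected. If $H$ has a cycle and all its components have at most four vertices, then $\operatorname{Excl}(H)$-ED is NP-hard.*

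*Proof.* We reduce from Hamiltonian Cycle in bipartite graphs [15]. Let $G$ be bipartite with $n$ vertices and at least $n$ edges. Put $k=e(G)-n$ and $N=k+3$. Let $r$ be the number of components of $H$ with a cycle, and let $F$ be the union of the other components.

In each case we extend $G$ to a graph $G^*$. Given a Hamiltonian cycle of $G$, we delete the $k$ other edges of $G$ and show that the result has no $H$ minor. Conversely, after any $k$ deletions, $G$ still contains a cycle $Z$, which has length at least four. We show that a solution yields a Hamiltonian cycle.

*Case $r\ge2$.* Add a vertex $u$ and join it to each vertex of $G$ by $N$ new paths of length two. Also add $(r-2)K_{2,N}+NF$.

If only a Hamiltonian cycle remains of $G$, then the component of $u$ has no two disjoint cycles, since one of them would avoid $u$ and cover $V(G)$. So there are at most $r-1$ disjoint cycles in total.

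Conversely, suppose that $Z$ misses a vertex $x$ of $G$. We find $r$ disjoint banner models. One consists of $Z$ and a pendant edge from one of the new paths. One lies in three intact paths from $u$ to $x$, and one lies in each $K_{2,N}$. With an intact copy of $F$ they give an $H$ minor.

*Case $r=1$ and $F$ has an edge.* Write $F=jT+F'$, where $T$ is a largest component of $F$ and $F'$ has no component isomorphic to $T$. Attach a copy of $T^N$ by its root to each vertex of $G$, and add $(j-1)T^N+NF'$.

If only a Hamiltonian cycle remains of $G$, every model of the cyclic component of $H$ covers $V(G)$. Outside $V(G)$ there are at most $j-1$ disjoint models of $T$.

Conversely, suppose that $Z$ misses a vertex $x$ of $G$. Then $Z$ with a pendant edge is a banner model, the copy of $T^N$ at $x$ supplies one $T$, and the added components supply $(j-1)T+F'$. This gives an $H$ minor.

*Case $r=1$ and $F=jK_1$.* Add $j-1$ isolated vertices. If the cyclic component is $K_3$ or $C_4$, both directions are immediate.

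If it is the paw, also add a pendant vertex $p$ to $G$. A paw model in a Hamiltonian cycle together with $p$ uses all $n+1$ vertices, so there is no $H$ minor. Conversely, a solution keeps at least $n+1$ edges on $V(G)\cup\{p\}$. Since $p$ has degree at most one, not all components of this subgraph are trees or cycles. So it contains a cycle $Z'$ with a neighbor outside $Z'$. This paw model must use all $n+1$ vertices. As $p\notin Z'$, the cycle $Z'$ is Hamiltonian in $G$. ∎

## 3 Repeatable Graphs With Two Cycles

We now develop the general reduction. Section 3.1 introduces the source problem, and Section 3.2 turns its instances into graphs in which solutions decompose along gadgets. Section 3.3 isolates two conditions under which the reduction is correct. Sections 3.4 and 3.5 verify them.

### 3.1 Three-Dimensional Matching Without Short Cycles

A *skeleton* is a bipartite graph whose two sides are called *points* and *sites*. A site *contains* the points adjacent to it. A *matching* is a set of sites no two of which share a point. It is *perfect* if it covers all points. In a *triple system*, the points form three parts $Q_1,Q_2,Q_3$ of equal size, and each site contains one point from each part. Petrank [22] proved that the following problem is NP-hard for some constants $d_0$ and $\delta_0>0$.

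> **Gap Three-Dimensional Matching**
>
> **Input:** A triple system $S_0$ of maximum degree at most $d_0$ with parts of size $m_0$.
>
> **Question:** Does $S_0$ have a perfect matching (*yes*), or does every matching have at most $(1-\delta_0)m_0$ sites (*no*)? One of the two is promised.

We first apply a standard local replacement. For each site $\tau=(x_1,x_2,x_3)$ with $x_i\in Q_i$, add six points $y_{ij}$ with $i\in\{1,2,3\}$ and $j\in\{1,2\}$. Put $y_{ij}$ into the part with index $i+j$ modulo 3. Replace $\tau$ by the five sites
$$u_i=\{x_i,y_{i1},y_{i2}\}\quad(i=1,2,3),\qquad v_j=\{y_{1j},y_{2j},y_{3j}\}\quad(j=1,2).$$
The result is a triple system $S$ of bounded degree with parts of size $m_1\le(1+2d_0)m_0$. A perfect matching of $S_0$ gives one of $S$: take the sites $u_i$ for each chosen $\tau$ and the sites $v_j$ for each other $\tau$.

An *extension* of $S$ is a skeleton $S^+$ containing $S$ as an induced subgraph. Let $\Gamma$ be a finite group, and label each edge $sx$ of $S^+$ by an element $\gamma(s,x)\in\Gamma$. The corresponding *lift* $\tilde S^+$ has vertex set $V(S^+)\times\Gamma$, and the site $(s,a)$ contains the point $(x,a\gamma(s,x))$. It includes a lift $\tilde S$ of $S$, which is a triple system with parts of size $m=m_1|\Gamma|$. The copies of the sites of a perfect matching of $S$ form a perfect matching of $\tilde S$.

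We take $\Gamma=\mathrm{SL}_2(\mathbb F_p)$ and use the following theorem of Bourgain and Gamburd [6]. If $w,w'\in\mathrm{SL}_2(\mathbb Z)$ generate a free group of rank two, then the Cayley graphs of their images modulo $p$ are expanders. That is, there is $\lambda$ such that, for all sufficiently large primes $p$ and all $U\subseteq\Gamma$,
$$\min\{|U|,|\Gamma\setminus U|\}\le\lambda\bigl(|Uw\,\triangle\,U|+|Uw'\,\triangle\,U|\bigr).\tag{1}$$

The point of the next lemma is that $\delta$ depends on neither $\Delta$ nor $g$.

**Lemma 3.1.** *There is $\delta>0$ such that the following holds for all fixed $\Delta$ and $g$. Given $S_0$ and an extension $S^+$ of $S$ of maximum degree at most $\Delta$, we can compute in polynomial time a lift $\tilde S^+$ of girth greater than $g$. If $S_0$ is a no-instance, then every matching of $\tilde S$ has at most $(1-\delta)m$ sites.*

*Proof.* Fix matrices $\gamma_1,\gamma_2,\ldots\in\mathrm{SL}_2(\mathbb Z)$ that freely generate a free group. For each $\tau$, color the twelve edges $u_iy_{ij}$ and $v_jy_{ij}$ with the distinct colors $1,\dots,12$, in the same way for all $\tau$. Greedily extend this to a proper edge coloring of $S^+$, using the colors $13,\dots,q$ with $q=12+2\Delta$. Label edges of color $c$ by $\gamma_c$ modulo $p$, where $p$ is a sufficiently large prime depending only on $\Delta$ and $g$.

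*Girth.* We argue as Margulis [20]. For large $p$, no nonempty reduced word of length at most $g$ in $\gamma_1,\dots,\gamma_q$ is the identity modulo $p$. A cycle of the lift projects to a closed walk in which consecutive edges have distinct colors. Its labels form a reduced word that is the identity modulo $p$. So the cycle has length greater than $g$.

*Matchings.* Let $\alpha_{ij}$ and $\beta_{ij}$ be the matrices assigned to $u_iy_{ij}$ and $v_jy_{ij}$. For $i\in\{2,3\}$ put
$$w_i=\alpha_{11}\beta_{11}^{-1}\,\beta_{i1}\alpha_{i1}^{-1}\,\alpha_{i2}\beta_{i2}^{-1}\,\beta_{12}\alpha_{12}^{-1}.$$
The elements $w_2,w_3$ are independent in the abelianization of our free group, so they generate a free group of rank two. Let $\lambda$ be their constant in (1). It does not depend on $\Delta$ or $g$.

Let $M$ be a matching of $\tilde S$ and put $N=|\Gamma|$. Fix $\tau$, and let $U_i=\{a:(u_i,a)\in M\}$ and $V_j=\{a:(v_j,a)\in M\}$. Let $\ell_{ij}$ be the number of uncovered copies of $y_{ij}$, and let $\ell_\tau=\sum_{i,j}\ell_{ij}$. Since $U_i\alpha_{ij}$ and $V_j\beta_{ij}$ are disjoint,
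$$|U_i\alpha_{ij}\,\triangle\,(\Gamma\setminus V_j)\beta_{ij}|=\ell_{ij}.$$
Applying this four times gives $|U_1w_i\,\triangle\,U_1|\le\ell_\tau$ for $i=2,3$. By (1), either $|U_1|\le2\lambda\ell_\tau$ or $|U_1|\ge N-2\lambda\ell_\tau$. Moreover, $|U_i|=N-|V_1|-\ell_{i1}$, so the sizes of $U_1,U_2,U_3$ differ by at most $\ell_\tau$.

Call $\tau$ *active* if $|U_i|>N/2$ for all $i$. If $\tau$ is not active, then $|U_1|\le\lambda'\ell_\tau$ with $\lambda'=4\lambda+2$. This is clear in the first alternative. In the second we have $N/2\ge N-(2\lambda+1)\ell_\tau$, and hence $N\le\lambda'\ell_\tau$.

The active sites form a matching of $S_0$. In a no-instance, at least $\delta_0m_0$ points in the first part of $S_0$ therefore lie in no active site. Each copy of such a point is uncovered, or is covered by a copy of the site $u_1$ of an inactive $\tau$. Let $L=3(m-|M|)$ be the total number of uncovered points. Then
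$$\delta_0m_0N\le L+\lambda'\sum_\tau\ell_\tau\le(1+\lambda')L.$$
The claim follows with $\delta=\delta_0/\bigl(3(1+\lambda')(1+2d_0)\bigr)$. ∎

From now on, $\delta$ denotes this constant.

### 3.2 Host Graphs and Confined Subgraphs

Let $B$ be a biconnected triangle-free graph. Suppose that, for each site of $S^+$, we are given a bijection between its points and $V(B)$. These bijections carry over to the lift.

**Definition 3.2.** The *host graph* $G$ has the points of $\tilde S^+$ as vertices, and has a copy of $B$, called a *gadget*, on the points of each site. The gadgets on sites of $\tilde S$ are the *main* gadgets.

Suppose that $\tilde S^+$ has girth greater than $g\ge6$. Then two gadgets share at most one vertex. Moreover, every cycle of $G$ of length at most $g/2$ lies in one gadget. Otherwise its maximal subpaths within gadgets would give a closed non-backtracking walk of length at most $g$ in the skeleton. In particular, $G$ is triangle-free.

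**Definition 3.3.** A spanning subgraph $X$ of $G$ is *confined* if each cycle of $X$ lies in one gadget and each component of $X$ is repeatable in $\Pi$.

Each block of a confined subgraph with at least one edge lies in one gadget. Hence, if $B=C_4$ and $X$ has $t$ cycles and $c$ components, then
$$e(X)=v(G)-c+t.\tag{2}$$

We use a standard consequence of the separator theorem for minor-free graphs [1, 18], stated for example in [5]. For all $r$, $\Delta'$, and $\varepsilon>0$, there is $s$ with the following property. From every $n$-vertex graph in $\operatorname{Excl}(K_r)$ of maximum degree at most $\Delta'$, we can delete at most $\varepsilon n$ edges so that all components have at most $s$ vertices.

**Lemma 3.4.** *Let $\Pi$ be proper and minor-closed, with $K_1$ repeatable. For all $B$, $\Delta$, and $\varepsilon>0$, there are $g$ and $c_0$ such that the following holds. If $\tilde S^+$ has maximum degree at most $\Delta$ and girth greater than $g$, then every spanning subgraph $X\in\Pi$ of $G$ contains a confined subgraph with at least $e(X)-\varepsilon v(G)-c_0$ edges.*

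*Proof.* The property $\Pi$ excludes some $K_r$, and $G$ has maximum degree at most $\Delta v(B)$. Delete at most $\varepsilon v(G)$ edges of $X$ so that all components have at most $s$ vertices. With $g=\max\{6,2s\}$, every remaining cycle lies in a gadget.

There are finitely many nonrepeatable connected graphs $K$ on at most $s$ vertices. For each there is $t_K$ with $t_KK\notin\Pi$, so fewer than $t_K$ components are isomorphic to $K$. Deleting the edges of all these components costs only a constant. ∎

### 3.3 Admissible Configurations

A *configuration* consists of a graph $B$ as above and a polynomial-time rule that builds from $S$ an extension $S^+$, together with the bijections to $V(B)$. We require $S^+$ to have bounded degree and $O(m_1)$ points.

**Definition 3.5.** A configuration is *admissible* for $\Pi$ if there are constants $a>b$ such that the following hold whenever $m_1$ and the girth of $\tilde S^+$ are sufficiently large.

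- **(A1)** If $S$ has a perfect matching, then $G$ has a spanning subgraph in $\Pi$ with at least $am$ edges.
- **(A2)** If every matching of $\tilde S$ has at most $(1-\delta)m$ sites, then every confined subgraph of $G$ has at most $bm$ edges.

**Lemma 3.6.** *Let $\Pi$ be proper and minor-closed, with $K_1$ repeatable. If some configuration is admissible for $\Pi$, then $\Pi$-ED is gap-hard.*

*Proof.* There is a constant $\kappa$, independent of the girth, with $v(G),e(G)\le\kappa m$. Put $\varepsilon=(a-b)/(4\kappa)$. Choose $g$ large enough for Lemma 3.4 and Definition 3.5, and construct $G$ using Lemma 3.1. By replacing $S_0$ with a constant number of disjoint copies, we may assume that $m_1$ is large and that $c_0\le(a-b)m/4$.

For a yes-instance, we can keep $am$ edges by (A1). For a no-instance, Lemmas 3.1 and 3.4 and (A2) show that we can keep at most $bm+(a-b)m/2$ edges. The difference is at least $(a-b)e(G)/(2\kappa)$. ∎

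Several configurations use *padding*. To pad $S$, add a new point $x'$ for each $x\in Q_1$, and put $x'$ into all sites of $S$ that contain $x$. A perfect matching of $S$ covers each new point exactly once. After one padding step, we call the new part $Q_4$.

### 3.4 Unboundedly Many Cycles

In this subsection and the next, $\Pi$ is minor-closed. We first assume that there are repeatable 4-cacti with arbitrarily many cycles. Their shape determines the configuration.

**Lemma 3.7.** *If all windmills are repeatable in $\Pi$, then there is an admissible configuration.*

*Proof.* Fix an integer $D\ge8/\delta$, and partition $Q_1$ into $\lceil m_1/D\rceil$ groups of size at most $D$. For each group, add a *hub* point and put it into every site that meets the group. Let $B=C_4$. For $m_1\ge D$, the lift has $h\le2m/D$ hubs, and $v(G)=3m+h$.

(A1): The gadgets of a lifted perfect matching meet only in hubs, and each hub lies in at most $D$ of them. They form disjoint windmills with $4m$ edges in total. This graph is a subgraph of disjoint copies of $W_D$, so it is in $\Pi$.

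(A2): Let $X$ be confined with $t$ cycles. Root each component of $X$, and call the vertex of a cycle closest to the root its *top*. Each vertex is a non-top vertex of at most one cycle. So all but at most $h$ cycles have their hub as top. The triples of non-hub vertices of these cycles are pairwise disjoint. Hence $t\le(1-\delta)m+h$, and (2) gives
$$e(X)\le4m-\delta m+2h\le(4-\delta/2)m.\qquad∎$$

**Lemma 3.8.** *Suppose that some windmill $W_w$ is not repeatable in $\Pi$, but there are repeatable 4-cacti with arbitrarily many cycles. Then there is an admissible configuration.*

*Proof.* A 4-cactus with at least $w$ end cycles has a $W_w$ minor: contract everything except the non-cut vertices of $w$ end cycles to one vertex. So the block–cut tree of a repeatable 4-cactus has fewer than $w$ leaves. These trees are arbitrarily large, so they contain arbitrarily long paths. Thus arbitrarily long chains are repeatable.

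In such a chain, the cut vertices of at least half of the inner cycles have the same distance $d$. Contracting each other inner cycle to a vertex gives a chain of type $d$. Hence, for some $d\in\{1,2\}$, all chains of type $d$ are repeatable.

Pad $S$ once. For each $x\in Q_1$, add a site, called a *connector*, containing $x$, $x'$, and two new private points. Call the points over $Q_1\cup Q_4$ *links*. Let $B=C_4$, placed so that the two links of each gadget have distance $d$. Then $v(G)=6m$, and the lift has $m$ connectors. Put $\eta=\delta/(9w+8)$.

(A1): Take all connectors and the gadgets of a lifted perfect matching. Each link lies in exactly two of these $2m$ gadgets, and every other point lies in exactly one. So the gadgets are arranged along disjoint cycles of the skeleton, each with more than $g/2$ sites. Dropping one gadget per cycle leaves chains of type $d$ and isolated vertices. This graph is in $\Pi$. For large $g$, it has at least $8m(1-2/g)\ge(8-\eta/2)m$ edges.

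(A2): Suppose that a confined $X$ has at least $(8-\eta)m$ edges. By (2), it has $t\ge(2-\eta)m$ cycles. At least $(1-\eta)m$ of them are main gadgets. Delete all bridges of $X$ to obtain $X^\circ$. Its components are isolated vertices and repeatable 4-cacti, and their number is $c=6m-3t\le3\eta m$.

Call a cycle of $X^\circ$ *plain* if it has at most two cut vertices and each of its vertices lies in at most two cycles. The block–cut forest of $X^\circ$ has at most $wc$ leaves. In any forest, the degrees that are at least three sum to at most three times the number of leaves. So at most $3wc$ cycles are not plain.

A connector that is not a cycle of $X^\circ$ leaves two isolated vertices, so there are at most $c/2$ such connectors. Their links lie in at most $2c$ plain cycles.

Consider a plain main gadget in $X^\circ$ whose two links both lie in connectors present in $X^\circ$. These links are its only cut vertices, and they lie in no further cycle. So this gadget is disjoint from all other main gadgets in $X^\circ$. We obtain a matching of $\tilde S$ of size at least
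$$(1-\eta)m-(3w+2)c\ge\bigl(1-(9w+7)\eta\bigr)m>(1-\delta)m,$$
a contradiction. Thus (A2) holds with $b=8-\eta$. ∎

### 3.5 Boundedly Many Cycles

If the number of cycles in repeatable 4-cacti is bounded, we choose a cactus that attains the bound. This choice prevents a dense component from extending over two main gadgets.

**Lemma 3.9.** *Suppose that the largest number $\mu$ of cycles in a repeatable 4-cactus satisfies $2\le\mu<\infty$. Then there is an admissible configuration.*

*Proof.* Let $R$ be a repeatable 4-cactus with $\mu$ cycles. Obtain $A$ from $R$ by deleting the three non-cut vertices of an end cycle, and root $A$ at the cut vertex of that cycle.

Pad $S$ once, and attach a copy of $A$ by its root to each point of $Q_4$, with one new site per cycle of $A$. Let $B=C_4$, placed on the new sites as in $A$. The attached parts of the skeleton are trees, so they lift to disjoint copies of themselves. Thus $G$ has a copy $A_r$ of $A$ at each of the $m$ points $r$ over $Q_4$, and $v(G)=(3\mu+1)m$.

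(A1): The copies of $A$ and the gadgets of a lifted perfect matching form $mR$. This graph is in $\Pi$ and has $4\mu m$ edges.

(A2): Let $K$ be a component of a confined $X$, and let $t$ be its number of cycles. Contracting the bridges of $K$ shows that $t\le\mu$. Also, $e(K)=v(K)-1+t$ and $v(K)\ge3t+1$.

Call $K$ *tight* if it is a 4-cactus with $\mu$ cycles. A tight component has $e(K)/v(K)=\rho:=4\mu/(3\mu+1)$. Every other component satisfies
$$\frac{e(K)}{v(K)}\le1+\max\left\{\frac{\mu-1}{3\mu+2},\ \frac{\mu-2}{3\mu-2}\right\}=:\rho-\sigma,$$
where $\sigma>0$.

Suppose that all vertices of $A_r$ lie in tight components. These components have $v(A)+3$ vertices, so none fits into $A_r-r$, and each contains $r$. Hence a single tight component contains $V(A_r)$ and exactly three more vertices. A cycle through one of these three is a gadget outside $A_r$. It therefore consists of the three vertices and $r$, and is a main gadget.

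Different such $r$ lie in different components, so they yield disjoint main gadgets. There are thus at most $(1-\delta)m$ such $r$. Consequently, at least $\delta m$ vertices lie in non-tight components, and
$$e(X)\le\rho\, v(G)-\sigma\delta m=(4\mu-\sigma\delta)m.\qquad∎$$

In the last case, two long cycles in a repeatable graph must share a block. Indeed, a connected graph with two cycles of length at least four in different blocks has a $W_2$ minor. To see this, contract a shortest path between the cycles and then shorten them.

**Lemma 3.10.** *Suppose that $W_2$ is not repeatable in $\Pi$, but some triangle-free theta graph $B$ is. Then there is an admissible configuration.*

*Proof.* Let $n_B=v(B)$. Pad $S$ until each site has $n_B$ points, and use $B$ as the gadget. Then $v(G)=n_Bm$.

(A1): A lifted perfect matching gives the graph $mB\in\Pi$, which has $(n_B+1)m$ edges.

(A2): A component $K$ of a confined $X$ has at most one block with a cycle, and this block lies in a gadget. So $e(K)\le v(K)$ unless $K$ contains a whole gadget, in which case $e(K)=v(K)+1$. Gadgets in different components are disjoint. Hence $e(X)\le n_Bm+(1-\delta)m$. ∎

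Together, the four configurations cover all cases.

**Theorem 3.11.** *Let $\Pi$ be a proper minor-closed property. If some connected triangle-free graph with at least two cycles is repeatable in $\Pi$, then $\Pi$-ED is gap-hard, and in particular NP-complete.*

*Proof.* If $W_2$ is repeatable, then one of Lemmas 3.7, 3.8, and 3.9 applies. Otherwise all cycles of the given graph lie in one block. This block is not a cycle, so it contains a theta graph, which is triangle-free and repeatable. Then Lemma 3.10 applies. In each case the claim follows from Lemma 3.6. ∎

Unless P = NP, neither condition on the repeatable graph can be dropped. Triangle-freeness is needed because $\operatorname{Excl}(C_4)$ is tractable and contains arbitrarily many triangles per component. Two cycles are needed because deletion to pseudoforests amounts to finding a basis of the bicircular matroid.

## 4 One Excluded Minor and Biconnected Excluded Minors

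We can now assemble the dichotomies.

**Theorem 4.1.** *Let $H$ be a graph with at least one edge. Then $\operatorname{Excl}(H)$-ED is polynomial-time solvable if $H$ is $K_3$, $C_4$, the paw, or a star forest of maximum degree at most three. It is NP-complete for every other $H$, and gap-hard whenever $H$ is not small.*

*Proof.* The tractable cases are those of Lemma 2.1.

Suppose that a connected graph $J$ is a minor of both $K_{2,3}$ and $W_2$. Since $W_2$ has no diamond minor, $J$ is neither $K_{2,3}$ nor the diamond. Deleting an edge of $K_{2,3}$ gives the banner, and contracting an edge gives the diamond. Every connected proper minor of the diamond is a minor of the banner. Hence $J$ is a minor of the banner.

If $H$ is not small, it therefore has a component that is not a minor of $K$, for some $K\in\{K_{2,3},W_2\}$. Then $K$ is repeatable in $\operatorname{Excl}(H)$, and Theorem 3.11 applies.

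Now let $H$ be small and not listed as tractable. If $H$ has a component with five vertices, Lemma 2.3 applies. Otherwise all components have at most four vertices. If $H$ has a cycle, it is disconnected, and Lemma 2.4 applies. If $H$ is a forest, it has a component $P_4$. This component is largest, so Lemma 2.3 applies. ∎

For biconnected excluded minors, we can allow arbitrary families.

**Theorem 4.2.** *Let $\mathcal F$ be a nonempty family of biconnected graphs. Then $\operatorname{Excl}(\mathcal F)$-ED is polynomial-time solvable if $\mathcal F$ contains $K_3$ or $C_4$. Otherwise it is gap-hard, and in particular NP-complete.*

*Proof.* Every biconnected graph has a $K_3$ minor, and every biconnected graph other than $K_3$ has a $C_4$ minor. So in the first case $\operatorname{Excl}(\mathcal F)$ equals $\operatorname{Excl}(K_3)$ or $\operatorname{Excl}(C_4)$, and Lemma 2.1 applies. The only biconnected minors of $tW_2$ are $K_3$ and $C_4$. In the second case, $W_2$ is therefore repeatable, and Theorem 3.11 applies. ∎

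## 5 Conclusion

We have classified edge deletion for one excluded minor and for all families of biconnected excluded minors. The boundary differs from the one for forbidden subgraphs [11, 12]. The triangle, the four-cycle, and the paw become tractable, while stars with four or more leaves become hard.

We have not classified all minor-closed properties. By Theorem 3.11, the proper ones that remain are those in which every repeatable triangle-free graph has at most one cycle. Section 2 shows that both tractable and hard problems occur among them. A concrete open case is the property that each component has at most one block with four vertices and no larger block. It would also be interesting to obtain an analogue of Theorem 4.1 for topological minors, where the separator argument of Lemma 3.4 is not available.
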